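\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}

\title{A Two-Case Proof That Wetzel's Triangle Covers Unit Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wetzel conjectured that every plane arc of length one fits in the $30^\circ$--$60^\circ$--$90^\circ$ triangle $T$ whose inscribed square on the hypotenuse has side $1/3$. Wichiramala and Panraksa proved this by certifying $599$ second-order cone programs on a computer. We give a self-contained proof that needs no computer. It has two cases, and each comes down to evaluating $3x^2+y^2$ at a short list of integer points. One further hand calculation shows that $T/1.0053$ is also a cover, slightly improving their factor $1.0048$.
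\end{abstract}

\noindent\textbf{Keywords:} worm problem, Wetzel's triangle, support function, summation by parts.

\noindent\textbf{MSC Classification:} 52C15, 52A10, 52A38.

\section{Introduction}

A plane set \emph{covers} an arc if some congruent copy of the set, possibly reflected, contains the arc. Moser's worm problem asks how small the area of a convex set covering all unit arcs can be. One of Wetzel's candidates was a particular $30^\circ$--$60^\circ$--$90^\circ$ triangle \cite{npl,wetzel}. Wichiramala and Panraksa \cite{wp} recently confirmed that it is a cover, by a large certified computation. This paper gives a short proof by hand.

\subsection{Main results}

\begin{theorem}\label{thm:main}
The right triangle $T$ with sides
\[
a=\frac{3+4\sqrt3}{18},\qquad b=\sqrt3\,a=\frac{4+\sqrt3}{6},\qquad c=2a
\]
covers every unit arc in the plane.
\end{theorem}

It is also shown in \cite{wp} that $T/1.0048$ is a cover. The same two cases recover this with a little to spare.

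\begin{theorem}\label{thm:scaled}
The triangle $T/1.0053$, whose area is less than $0.2607$, covers every unit arc in the plane.
\end{theorem}

\subsection{Proof architecture}

There are three steps. \emph{(i)} We replace the arc by a shortest path through the vertices of a convex polygon, and turn it so that it meets a floor, a ceiling and the floor again, in this order. \emph{(ii)} The size of the smallest enclosing triangle in a given orientation is a sum of three values of the support function. Summation by parts bounds a weighted average of these sizes in terms of the length of the path. \emph{(iii)} We exhibit two sets of weights, $(9,9,1,1)$ and $(4,7,6)$, one of which always makes the average small enough.

\subsection{Related work and context}

The closest work is \cite{wp}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. Our five orientations are among the twelve used there, and we branch on the same two support lines as the first level of its case tree. Our first case replaces five of its models and our second replaces the other $594$.

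The floor--ceiling--floor position is the $\Lambda$-property of Coulton and Movshovich \cite{cm} and of Alexander, Wetzel and Wichiramala \cite{aww}. A version of it underlies the proof that the $30^\circ$ unit sector is a cover \cite{sector}. Lemma~\ref{lem:order} is the familiar uncrossing argument for travelling salesman paths. Here it takes the place of the reduction to simple arcs \cite{ww} and of the unimodality of contacts used in \cite{wp}.

The method of step (ii) is also known. Temerev and Doria \cite{td} combined the support criterion for triangles with summation by parts to solve Bellman's forest problem for the golden gnomon. Keller \cite{keller} used this kind of estimate in a computer-assisted proof that a quadrilateral of area $0.24633\ldots$ is a cover. As reported in \cite{keller,trim}, a 2026 preprint of Deng uses it for an isosceles triangle of area $0.25788\ldots$. Thus Theorem~\ref{thm:scaled} is not an area record. Panraksa and Wichiramala \cite{trim} applied the method to a trimmed sector, where they also divide one normal between two contacts and let one set of coefficients serve several contact orders. The dual certificates of \cite{wp} are estimates of the same type.

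What is new here is the choice of two weightings that together handle every contact order, by way of Lemma~\ref{lem:bound}.

\subsection{Organization}

Section~\ref{sec:prelim} gives the length bound, and Section~\ref{sec:triangle} expresses covering in terms of support functions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cases} and Theorem~\ref{thm:scaled} in Section~\ref{sec:margin}. Appendix~\ref{app} proves two standard lemmas, so that no proof depends on a cited result.

\section{Preliminaries}\label{sec:prelim}

A \emph{unit arc} is a continuous plane curve of length one; it may intersect itself. The support function of a nonempty compact set $K\subset\R^2$ is
\[
h_K(f)=\max_{X\in K}\langle X,f\rangle\qquad(f\in\R^2).
\]
Note that $h_K(f+g)=h_K(f)+h_K(g)$ when $f$ and $g$ have the same direction. A vector \emph{points left} or \emph{right} if its first coordinate is negative or positive, respectively.

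\subsection{Shortest paths and the Lambda-property}

By a \emph{polygon} we mean a convex polygon with nonempty interior; its vertices are its extreme points. For a polygon $K$, fix an ordering $P_1,\dots,P_n$ of the vertices that minimizes the length of the path $P_1P_2\cdots P_n$. Call this length $\ell(K)$, and put $V_j=\{P_1,\dots,P_j\}$.

\begin{lemma}[Visiting order]\label{lem:order}
Each $V_j$ consists of consecutive vertices of $K$.
\end{lemma}

\begin{lemma}[$\Lambda$-position]\label{lem:lambda}
After an isometry, there are indices $p<q<r$ such that $P_pP_r$ is a horizontal edge at the bottom of $K$, with left end $P_p$, and $P_q$ is a highest vertex of $K$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}.

\subsection{Contacts and the length bound}

Let $K$ be in $\Lambda$-position. For each direction other than straight down, choose a vertex that is extreme in that direction, taking $P_q$ for straight up. This vertex is the \emph{contact} of every vector with that direction. A vector is \emph{early} if its contact is $P_j$ with $j<p$, and \emph{late} if its contact is $P_j$ with $j>r$.

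\begin{lemma}[Length bound]\label{lem:bound}
Early vectors point left and late vectors point right. Moreover, suppose that
\[
d+f_1+\dots+f_k+d'=0,
\]
where $d$ and $d'$ point straight down and $f_1,\dots,f_k$ have other, distinct directions, listed clockwise starting from straight down. Suppose that the following vectors have length at most $M$:
\begin{enumerate}
\item[(a)] each partial sum $d+f_1+\dots+f_i$, $0\le i\le k$, that has no late term;
\item[(b)] the sum of any set of early $f_i$, and the sum of any set of late $f_i$.
\end{enumerate}
Then
\begin{equation}\label{eq:bound}
h_K(d+d')+\sum_{i=1}^k h_K(f_i)\le M\,\ell(K).
\end{equation}
\end{lemma}

\begin{proof}
List the vertices clockwise around $K$, from $P_p$ over the top to $P_r$. As a direction turns clockwise from straight down through left, up and right, its contact never moves backward in this list. For $p\le j<r$, the set $V_j$ contains $P_p$ but not $P_r$, so by Lemma~\ref{lem:order} it is an initial segment of the list. Since $V_p$ omits $P_q$, the contact of an early vector precedes $P_q$ in the list, and the vector points left. Since $V_{r-1}$ contains $P_q$, the contact of a late vector follows $P_q$, and the vector points right.

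Attach $d$ to $P_p$, $d'$ to $P_r$, and each $f_i$ to its contact. Let $S_j$ be the sum of the vectors attached to points of $V_j$, so that $S_0=S_n=0$. The left side of \eqref{eq:bound} equals
\[
\sum_{j=1}^n\langle S_j-S_{j-1},P_j\rangle=\sum_{j=1}^{n-1}\langle S_j,P_j-P_{j+1}\rangle .
\]
It therefore suffices to show that $|S_j|\le M$ for all $j$. If $j<p$, then $S_j$ is a sum of early vectors. If $j\ge r$, then $-S_j$ is a sum of late vectors. If $p\le j<r$, then $V_j$ is an initial segment of the list, so $S_j$ is one of the sums in (a).
\end{proof}

\section{The triangle, its orientations, and support inequalities}\label{sec:triangle}

\subsection{A covering criterion}

Let $T(s)$ be the $30^\circ$--$60^\circ$--$90^\circ$ triangle with long leg $s$, so that $T=T(b)$. A \emph{triple} is a set $\Delta=\{u,v,w\}$ of vectors with
\[
|u|=1,\qquad |v|=\sqrt3,\qquad |w|=2,\qquad u+v+w=0 .
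\]
These are the outer normals of such a triangle, scaled in proportion to its sides. For a nonempty compact set $K$ put
\[
h_K(\Delta)=h_K(u)+h_K(v)+h_K(w),\qquad m(K)=\min_\Delta h_K(\Delta).
\]
Translating $K$ does not change $h_K(\Delta)$, because $u+v+w=0$. Orthogonal maps permute the triples, so $m$ is invariant under all isometries.

\begin{lemma}[Support criterion]\label{lem:fit}
If $s>0$ and $h_K(\Delta)\le s$ for some triple $\Delta$, then $K$ lies in a congruent copy of $T(s)$.
\end{lemma}

\begin{proof}
Since $|u+v|^2=|u|^2+|v|^2$, we can choose orthonormal coordinates with $u=(-1,0)$, $v=(0,-\sqrt3)$ and $w=(1,\sqrt3)$. Choose the origin so that $h_K(u)=h_K(v)=0$. Then $K$ lies in the triangle $x\ge0$, $y\ge0$, $x+\sqrt3\,y\le s$.
\end{proof}

\begin{lemma}[Reduction to polygons]\label{lem:reduce}
Let $s>\rho\ge\sqrt3/2$. If $m(K)\le\rho\,\ell(K)$ for every polygon $K$, then $T(s)$ covers every unit arc.
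\end{lemma}

\begin{proof}
A unit arc $\gamma$ contained in a line fits along the hypotenuse, which has length $2s/\sqrt3>1$. Otherwise, given $\varepsilon>0$, choose a finite noncollinear set $F\subset\gamma$ such that every point of $\gamma$ is within $\varepsilon$ of $F$, and let $K=\conv F$. The arc visits all vertices of $K$, so $\ell(K)\le1$. Hence some triple satisfies $h_K(\Delta)\le\rho$, and then $h_\gamma(\Delta)\le\rho+(3+\sqrt3)\varepsilon$. For small $\varepsilon$ this is at most $s$, and Lemma~\ref{lem:fit} applies.
\end{proof}

\subsection{Five orientations}

To work with integers, write
\[
[x,y]=\Bigl(\frac{\sqrt3\,x}{2},\frac y2\Bigr),\qquad\text{so that}\qquad \bigl|[x,y]\bigr|^2=\frac{3x^2+y^2}{4}.
\]
We use the following triples. The subscripts are those of the corresponding placements in \cite{wp}.
\[
\begin{array}{cccc}
\toprule
 & u & v & w\\
\midrule
\Delta_L & [1,1] & [-1,3] & [0,-4]\\
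\Delta_R & [-1,1] & [1,3] & [0,-4]\\
\Delta_S & [0,-2] & [-2,0] & [2,2]\\
\Delta_T & [0,-2] & [2,0] & [-2,2]\\
\Delta_V & [-1,-1] & [1,-3] & [0,4]\\
\bottomrule
\end{array}
\]
Each gives an inequality $m(K)\le h_K(\Delta)$. If we add such inequalities with positive weights of total $W$ and merge vectors of the same direction, the right side takes the form of the left side of \eqref{eq:bound}. Once (a) and (b) are checked, Lemma~\ref{lem:bound} yields
\begin{equation}\label{eq:average}
W\,m(K)\le M\,\ell(K).
\end{equation}

\section{Case analysis}\label{sec:cases}

\begin{proposition}\label{prop:main}
Every polygon $K$ satisfies $m(K)\le\sqrt{0.91}\;\ell(K)$.
\end{proposition}

To prove this, put $K$ in $\Lambda$-position and choose contacts. Reflecting everything in a vertical line and reversing the path preserves the $\Lambda$-position, and turns early vectors into late ones. So if $[-1,3]$ is early, we may assume instead that $[1,3]$ is late. This leaves two cases.

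\subsection{Case 1: $[-1,3]$ is not early and $[1,3]$ is not late}

Give $\Delta_L,\Delta_R,\Delta_S,\Delta_T$ the weights $9,9,1,1$. The downward vectors add up to $[0,-76]$, and we take $d=d'=[0,-38]$. The other vectors, in clockwise order, and the partial sums are as follows.
\[
\begin{array}{lccccccc}
\toprule
 & d & f_1 & f_2 & f_3 & f_4 & f_5 & f_6\\
\midrule
\text{vector} & [0,-38] & [-2,0] & [-11,11] & [-9,27] & [9,27] & [11,11] & [2,0]\\
\text{partial sum} & [0,-38] & [-2,-38] & [-13,-27] & [-22,0] & [-13,27] & [-2,38] & [0,38]\\
|\text{sum}|^2 & 361 & 364 & 309 & 363 & 309 & 364 & 361\\
\bottomrule
\end{array}
\]
Only $f_1,f_2$ can be early and only $f_5,f_6$ can be late. The sums in (b) therefore have length at most $\sqrt3+11<\sqrt{364}$. By \eqref{eq:average},
\[
m(K)\le\frac{\sqrt{364}}{20}\,\ell(K)=\sqrt{0.91}\;\ell(K).
\]

\subsection{Case 2: $[1,3]$ is late}

Give $\Delta_L,\Delta_R,\Delta_V$ the weights $4,7,6$. The downward vectors add up to $[0,-44]$, and we take $d=[0,-24]$ and $d'=[0,-20]$. The other vectors $f_1,\dots,f_7$, in clockwise order, are
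\[
[-6,-6],\quad[-7,7],\quad[-4,12],\quad[0,24],\quad[7,21],\quad[4,4],\quad[6,-18].
\]
Since $f_5$ is late, condition (a) involves only the partial sums with $i\le4$. Early vectors are among $f_1,f_2,f_3$, and late vectors are among $f_5,f_6,f_7$. Here are all the resulting sums, each with its squared length.
\[
\begin{array}{lcr@{\qquad}lcr@{\qquad}lcr}
\toprule
\multicolumn{3}{c}{\text{partial sums}} & \multicolumn{3}{c}{\text{possible early sums}} & \multicolumn{3}{c}{\text{possible late sums}}\\
\midrule
i=0 & [0,-24] & 144 & f_1 & [-6,-6] & 36 & f_5 & [7,21] & 147\\
i=1 & [-6,-30] & 252 & f_2 & [-7,7] & 49 & f_6 & [4,4] & 16\\
i=2 & [-13,-23] & 259 & f_3 & [-4,12] & 48 & f_7 & [6,-18] & 108\\
i=3 & [-17,-11] & 247 & f_1+f_2 & [-13,1] & 127 & f_5+f_6 & [11,25] & 247\\
i=4 & [-17,13] & 259 & f_1+f_3 & [-10,6] & 84 & f_5+f_7 & [13,3] & 129\\
 & & & f_2+f_3 & [-11,19] & 181 & f_6+f_7 & [10,-14] & 124\\
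 & & & f_1+f_2+f_3 & [-17,13] & 259 & f_5+f_6+f_7 & [17,7] & 229\\
\bottomrule
\end{array}
\]
By \eqref{eq:average},
\begin{equation}\label{eq:case2}
m(K)\le\frac{\sqrt{259}}{17}\,\ell(K)<\sqrt{0.9}\;\ell(K).
\end{equation}
This proves Proposition~\ref{prop:main}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\sqrt3>1.72$,
\[
b^2=\frac{19+8\sqrt3}{36}>\frac{32.76}{36}=0.91 .
\]
By Proposition~\ref{prop:main}, Lemma~\ref{lem:reduce} applies with $\rho=\sqrt{0.91}$ and $s=b$.
\end{proof}

\section{Scaling margin}\label{sec:margin}

Theorem~\ref{thm:scaled} needs only a better weighting in Case~1. In this section we use ordinary coordinates.

\begin{proposition}\label{prop:margin}
Every polygon $K$ satisfies $m(K)\le0.9503\,\ell(K)$.
\end{proposition}

\begin{proof}
In Case~2 this follows from \eqref{eq:case2}, so assume Case~1. Put
\[
\sigma=\frac{12-5\sqrt3}{26}=0.1284\ldots,\qquad \tau=\frac{5+12\sqrt3}{26}=0.9917\ldots.
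\]
Then $\sigma^2+\tau^2=1$, $\sigma+\sqrt3\,\tau=\frac{24}{13}$ and $\tau-\sqrt3\,\sigma=\frac{10}{13}$. Hence
\[
\Delta_L,\qquad
\bigl\{(1,0),\ (0,-\sqrt3),\ (-1,\sqrt3)\bigr\},\qquad
\bigl\{(-\sigma,-\tau),\ (-\sqrt3\,\tau,\sqrt3\,\sigma),\ (\tfrac{24}{13},\tfrac{10}{13})\bigr\}
\]
are triples. Give them the weights $13,4,1$, and give the same weights to their mirror images in the vertical axis, so that $W=36$. Take $d=d'=(0,-D)$, where $D=26+4\sqrt3$. The table lists the vectors that point left, in clockwise order, and the negatives of the partial sums.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cccc}
\toprule
i & f_i & -(d+f_1+\dots+f_i) & \text{rounded up}\\
\midrule
0 & & (0,\ D) & (0,\ 32.93)\\
1 & (-\sigma,-\tau) & (\sigma,\ D+\tau) & (0.13,\ 33.92)\\
2 & (-4,0) & (4+\sigma,\ D+\tau) & (4.13,\ 33.92)\\
3 & (-\sqrt3\,\tau,\sqrt3\,\sigma) & (\frac{76}{13},\ D+\frac{10}{13}) & (5.85,\ 33.70)\\
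4 & (-\frac{24}{13},\frac{10}{13}) & (\frac{100}{13},\ D) & (7.70,\ 32.93)\\
5 & \frac{13}{2}(-\sqrt3,1) & (\frac{100}{13}+\frac{13}{2}\sqrt3,\ D-\frac{13}{2}) & (18.96,\ 26.43)\\
6 & (4+\frac{13}{2}\sqrt3)(-1,\sqrt3) & (\frac{152}{13}+13\sqrt3,\ 0) & (34.21,\ 0)\\
\bottomrule
\end{array}
\]
In rows $0$ to $5$ the rounded vector has squared length less than $1170<34.21^2$, so all seven sums have length at most $34.21$. The vectors $f_7,\dots,f_{12}$ are the mirror images of $f_6,\dots,f_1$. Consequently the remaining partial sums are the reflections of the listed ones in the horizontal axis, and (a) holds with $M=34.21$.

In Case~1, $f_6$ is not early and $f_7$ is not late. So the sums in (b) have length at most $1+4+\sqrt3+2+13<22$. Now \eqref{eq:average} applies, and $34.21/36<0.9503$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaled}]
We have $1.0053\cdot0.9503<0.95534<b$. By Proposition~\ref{prop:margin}, Lemma~\ref{lem:reduce} applies with $\rho=0.9503$ and $s=b/1.0053$. The area of $T(s)$ is $s^2/(2\sqrt3)=0.26069\ldots$.
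\end{proof}

\section{Conclusion}

Wetzel's conjecture follows from two weighted averages over five orientations of the triangle. The order in which the path meets its support lines before $P_p$ and after $P_r$ never has to be determined, because the same bound holds for every order. We do not claim that the factor $1.0053$ is optimal.

\appendix
\section{Proofs of auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Suppose that two segments $P_iP_{i+1}$ and $P_kP_{k+1}$ with $i+1<k$ cross. They are then the diagonals of a convex quadrilateral, so
\[
|P_iP_k|+|P_{i+1}P_{k+1}|<|P_iP_{i+1}|+|P_kP_{k+1}|.
\]
Reversing the portion $P_{i+1},\dots,P_k$ would shorten the path. Hence there are no such crossings.

By induction on $j$, it suffices to show for $1\le j<n$ that one of the two neighbors of $P_{j+1}$ on the boundary of $K$ belongs to $V_j$. If neither does, then $P_jP_{j+1}$ is a diagonal of $K$, and the two neighbors lie on opposite sides of it. Both belong to the path $P_{j+2}\cdots P_n$. Some segment of that path therefore joins vertices on opposite sides of the diagonal and crosses it, a contradiction.
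\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lambda}]
The outer unit normals at a vertex form a closed arc of the unit circle, of length strictly between $0$ and $\pi$. These arcs tile the circle in the boundary order of the vertices, and their endpoints are the normals of the edges. By Lemma~\ref{lem:order}, for $j<n$ the union $N_j$ of the arcs belonging to $V_j$ is again an arc. Its length $|N_j|$ satisfies $|N_1|<\pi<|N_{n-1}|$. So the least $q$ with $|N_q|\ge\pi$ satisfies $1<q<n$.

The arc $N_q$ is obtained by adding the arc of $P_q$ at one end of $N_{q-1}$. Let $e$ be the other end. It is an endpoint of both $N_{q-1}$ and $N_q$, so it is the outer normal of an edge $P_pP_r$ with $p<q<r$. Since $|N_{q-1}|<\pi\le|N_q|$, the vector $-e$ belongs to the arc of $P_q$. Rotate so that $e$ points straight down, and reflect in a vertical line if necessary to put $P_p$ on the left.
\end{proof}

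\begin{thebibliography}{99}

\bibitem{aww} J.~R. Alexander, J.~E. Wetzel and W.~Wichiramala, The $\Lambda$-property of a simple arc, arXiv:1907.06155 (2019).

\bibitem{cm} P.~Coulton and Y.~Movshovich, Besicovitch triangles cover unit arcs, \emph{Geom. Dedicata} 123 (2006), 79--88.

\bibitem{keller} E.~Keller, Improved bounds for universal convex covers of unit arcs, arXiv:2609.21968 (2026).

\bibitem{npl} R.~Norwood, G.~Poole and M.~Laidacker, The worm problem of Leo Moser, \emph{Discrete Comput. Geom.} 7 (1992), 153--162.

\bibitem{sector} C.~Panraksa and W.~Wichiramala, Wetzel's sector covers unit arcs, \emph{Period. Math. Hungar.} (2021); arXiv:1907.07351.

\bibitem{trim} C.~Panraksa and W.~Wichiramala, A one-sided chord trim of Wetzel's sector covers unit arcs, arXiv:2611.16204 (2026).

\bibitem{td} A.~Temerev and A.~Doria, The exact solution of Bellman's lost-in-a-forest problem for the golden gnomon, arXiv:2607.24483 (2026).

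\bibitem{wetzel} J.~E. Wetzel, Fits and covers, \emph{Math. Mag.} 76 (2003), 349--363.

\bibitem{ww} J.~E. Wetzel and W.~Wichiramala, A covering theorem for families of sets in $\R^d$, \emph{J. Comb.} 1 (2010), 69--75.

\bibitem{wp} W.~Wichiramala and C.~Panraksa, Wetzel's $30^\circ$--$60^\circ$--$90^\circ$ triangle covers unit arcs, arXiv:2606.14625 (2026).

\end{thebibliography}

\end{document}
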